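\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent({\sc Step #1})}
\allowdisplaybreaks

\begin{document}

\title[Finite energy solutions of the VPFP system]
{Uniqueness of finite energy solutions to the three-dimensional
Vlasov-Poisson-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Vlasov-Poisson-Fokker-Planck system in $\R^3$, repulsive or
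attractive, has exactly one weak solution for every bounded initial density
with finite mass and finite kinetic energy. No higher moment, smoothness or
smallness is assumed, and the diffusion matrix may be any uniformly elliptic
measurable function of time and position. The solution depends on the data in
an almost Lipschitz way in the Hellinger distance. The proof uses the diffusion
term both in divergence and in nondivergence form, in order to compare the mass
density of an arbitrary weak solution with that of free transport at all
scales. For constant diffusion we deduce the strong well-posedness of the
associated second order McKean-Vlasov SDE.

\bigskip
\noindent\textbf{Keywords}: Vlasov-Poisson-Fokker-Planck system, uniqueness,
De Giorgi's estimate, Krylov's estimate, McKean-Vlasov SDE.

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 35Q83, 35Q84,
35A02, 60H10.
\end{abstract}

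\maketitle
\tableofcontents

\section{Introduction}

A charged or self-gravitating Brownian particle in $\R^3$, moving in the field
created by its own law, obeys the second order McKean-Vlasov SDE
\begin{equation}\label{SDE}
\dd\dot X_t=\big(E(t,X_t)-\beta\dot X_t\big)\dd t+\sqrt{2a}(t,X_t)\,\dd W_t,
\qquad E(t,\cdot)=K*\rho_t .
\end{equation}
Here $W$ is a Brownian motion in $\R^3$, $\beta\ge0$ is a friction constant,
$a(t,x)$ is a positive definite matrix, $\rho_t$ is the density of $X_t$, and
\[
K(x)=\pm\frac{x}{4\pi|x|^3}.
\]
The plus sign describes a plasma and the minus sign a gravitational system.
We write $V_t=\dot X_t$, $Z_t=(X_t,V_t)$ and $z=(x,v)$. The density $f_t(z)$ of
$Z_t$ solves the Vlasov-Poisson-Fokker-Planck system (VPFP for short)
\begin{equation}\label{VPFP}
\partial_tf+v\cdot\nabla_xf+\Div_v\big((E-\beta v)f\big)=a:\nabla_v^2f,
\qquad E=K*\rho,\quad \rho=\int_{\R^3}f\,\dd v .
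\end{equation}
The classical case is $a=\mathbb I$. A variable matrix models collisions with an
inhomogeneous background.

\medskip

In dimensions one and two, global classical solutions go back to Degond
\cite{De} and to Victory and O'Dwyer \cite{VO}. In dimension three there is a
gap between the existence theory and the uniqueness theory. The natural a priori
estimates control the supremum of $f$, the mass and the kinetic energy. They
yield global weak solutions, see DiPerna and Lions \cite{DL}, Victory \cite{Vi},
and Carrillo and Soler \cite{CS95}. Uniqueness has required more. Adapting the
method of Lions and Perthame \cite{LP}, Bouchut \cite{Bo93} obtained a unique
global solution with bounded field when $f_0\in L^1\cap L^\infty$ and
$\int|v|^mf_0<\infty$ for some $m>6$. Other results assume that the data lie in
Morrey spaces \cite{CS97} or Besov spaces \cite{HRZ} adapted to the scaling of
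the Kolmogorov operator. For rougher data, Bouchut \cite{Bo95} and Castella
\cite{Ca} studied the smoothing of the field at positive times. Smoothing does
not decide uniqueness, since the pointwise bound that the energy allows for the
field is of order $t^{-6/5}$, which is not integrable at $t=0$. The recent
derivations of \eqref{VPFP} from particle systems \cite{BJS,FW,JW} address a
different question, namely convergence to a given solution. To the best of our
knowledge, the following problem has remained open, even for $a=\mathbb I$:

\smallskip
\centerline{\it Is a bounded weak solution of \eqref{VPFP} with finite energy
determined by its initial value?}
\smallskip

\noindent We show that it is.

\medskip

Our starting point is the work of Zhang \cite{Zh} on second order McKean-Vlasov
SDEs. Since $a$ does not depend on the velocity,
\begin{equation}\label{two}
a:\nabla_v^2u=\Div_v(a\nabla_vu)=\nabla_v^2:(au).
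\end{equation}
Zhang uses this identity to apply De Giorgi's method to Kolmogorov equations with
measurable coefficients and distribution-valued sources. He derives bounds on the
density by duality, and inserts them into a Girsanov argument for uniqueness. We
follow this plan, but his theorems do not reach the Coulomb force. For a force
in $L^q_tL^p_x$ they require $9/p+2/q<1$, and the uniqueness theorem requires a
bounded force, whereas the energy only gives $E\in L^\infty_tL^{15/4}_x$.
De Giorgi-Moser estimates for kinetic equations were developed in
\cite{PP,GIMV}. For nondivergence equations with velocity-dependent measurable
coefficients, see the recent paper \cite{HZ}.

\subsection{Main results}
We make two assumptions.
\begin{enumerate}[{\bf (H$_1$)}]
\item The symmetric matrix $a=a(t,x)$ is Borel measurable, and
$\kappa_0\mathbb I\le a\le\kappa_1\mathbb I$ for some $0<\kappa_0\le\kappa_1$.
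\item $f_0\ge0$, $f_0\in L^\infty(\R^6)$ and $(1+|v|^2)f_0\in L^1(\R^6)$.
\end{enumerate}

\begin{definition}\label{def}
A function $f\ge0$ on $[0,T]\times\R^6$ is a \emph{finite energy solution} of
\eqref{VPFP} with initial value $f_0$ if the following hold.
\begin{enumerate}[(i)]
\item For some $M<\infty$ and almost every $t$,
$\|f_t\|_\infty+\int(1+|v|^2)f_t\,\dd z\le M$.
\item For every $\varphi\in C_c^\infty([0,T)\times\R^6)$,
\[
\int f_0\varphi(0)+\int_0^T\!\!\int f\big(\partial_t\varphi+v\cdot\nabla_x\varphi
+(E-\beta v)\cdot\nabla_v\varphi+a:\nabla_v^2\varphi\big)=0 .
\]
\item $\nabla_vf\in L^2([0,T]\times\R^6)$.
\end{enumerate}
\end{definition}

No energy inequality is imposed. If $a$ does not depend on $x$, then (iii)
follows from (i) and (ii), see Lemma \ref{auto}. We compare solutions in the
squared Hellinger distance
\[
\cH(f,g):=\int_{\R^6}\big(\sqrt f-\sqrt g\big)^2\dd z .
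\]

\begin{theorem}\label{main}
Assume {\bf (H$_1$)} and {\bf (H$_2$)}. For either sign of $K$ and every $T>0$,
system \eqref{VPFP} has exactly one finite energy solution $f$ on $[0,T]$ with
initial value $f_0$. It has the following properties.
\begin{enumerate}[(i)]
\item $\|E(t)\|_\infty\le Ct^{-6/5}$ on $(0,T]$, the density $\rho$ is bounded on
$[\delta,T]\times\R^3$ for each $\delta>0$, and $f$ is locally H\"older
continuous in $(0,T]\times\R^6$.
\item If $g$ is the solution with another initial value $g_0$ satisfying
{\bf (H$_2$)}, then for every $\eps\in(0,1)$,
\begin{equation}\label{stab}
\sup_{t\le T}\cH(f_t,g_t)\le C_\eps\,\cH(f_0,g_0)^{1-\eps}.
\end{equation}
The constant $C_\eps$ is uniform over initial values that are bounded in
$L^1\cap L^\infty$ and for which $\int_{|v|>R}|v|^2f_0\to0$ uniformly as
$R\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) For $a=\mathbb I$, the new assertions are uniqueness and \eqref{stab}.
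Existence and the smoothing of the field should be credited to the works quoted
above. Those works use the explicit Kolmogorov kernel, which is not available
for measurable $a$.

(ii) Our proof needs the noise. For the Vlasov-Poisson system, the uniqueness
criteria of Loeper \cite{Lo} and Miot \cite{Mi} require $\rho$ to be bounded or
nearly so, and we make no claim about that system. We also make no claim about
unbounded $f_0$, or, when $a$ depends on $x$, about distributional solutions
that violate Definition \ref{def}(iii).
\end{remark}

Call a solution of \eqref{SDE} \emph{admissible} if $Z_t$ has a density $f_t$
satisfying Definition \ref{def}(i) for every $T$.

\begin{theorem}\label{sde}
Let $a=\mathbb I$, and let $Z_0$ be independent of $W$, with a density $f_0$
satisfying {\bf (H$_2$)}. Then \eqref{SDE} has an admissible strong solution.
Pathwise uniqueness and uniqueness in law hold among admissible solutions.
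\end{theorem}

We explain the proof. The Hellinger distance between two solutions grows at a
rate at most $CN(t)^2$, where $N(t)$ is the best constant in the trace inequality
\[
\int u^2\rho_t\,\dd x\le N(t)\|u\|_{\dot H^{1/2}}^2
\]
for their densities. Sobolev's inequality gives $N(t)\le C\|\rho_t\|_3$. A
scaling computation suggests that finite energy is borderline for this quantity:
a cloud $f=\one_{B_r\times B_w}$ has $\|\rho\|_3\approx rw^3$ for a time $r/w$,
so that $\int\|\rho\|_3^2\,\dd t$ is comparable to its energy $r^3w^5$. We
therefore need to compare $\rho$ with the density of free transport without
losing any power of $t$. This is done in Theorem \ref{krylov}, where
$\Div_v(Ef)$ is treated as a distribution-valued source. Close to the time of
observation we test the equation against an explicit function and use the
nondivergence form in \eqref{two}. At earlier times we test it against a concave
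power of a solution of the backward equation, and use the divergence form and
De Giorgi's estimate. The outcome is
\[
\int_{t_0}^TN(t)^2\,\dd t=o\big(\log(1/t_0)\big),\qquad t_0\to0 .
\]
Since two solutions with the same initial value are at distance $O(t_0^{1/3})$
at time $t_0$, an argument of Nagumo's type shows that they coincide.

\subsection{Plan of the paper}
Section 2 removes the friction and proves an estimate for free transport.
Section 3 collects facts on linear kinetic equations. Section 4 is the core of
the paper and contains the density estimate and the trace inequality.
Theorem \ref{main} is proved in Section 5, and Theorem \ref{sde} in Section 6.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.
Unless otherwise indicated, constants depend only on $T$, $\beta$, $\kappa_0$,
$\kappa_1$ and $M$. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$\cT=\partial_t+v\cdot\nabla_x$. The subscript ``loc'' refers to the variable
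$z$ only.

\section{Preliminary}

\subsection{Reduction and elementary bounds}
Put $\tilde t=\int_0^t\ee^{-\beta s}\dd s$ and
$\tilde f(\tilde t,x,v)=\ee^{-3\beta t}f(t,x,\ee^{-\beta t}v)$. This change of
variables preserves $f_0$, $\rho$, the Hellinger distance and the class of
Definition \ref{def}. It removes the friction, and multiplies $E$ by
$\ee^{2\beta t}$ and $a$ by $\ee^{3\beta t}$. Until the end of Subsection 5.1 we
may therefore work with
\begin{equation}\label{red}
\cT f+\Div_v(Ef)=\Div_v(a\nabla_vf),\qquad E=\theta(t)\,K*\rho,
\end{equation}
where $\theta$ is a given bounded function and $a$ satisfies {\bf (H$_1$)}.

Let
\[
\rho_t^0(x):=\int_{\R^3}f_0(x-tv,v)\,\dd v
\]
be the density of free transport. For $g\ge0$, splitting the velocity integral
at an optimal radius gives
\begin{equation}\label{interp}
\Big\|\int g\,\dd v\Big\|_{5/3}\lesssim\|g\|_\infty^{2/5}\,\||v|^2g\|_1^{3/5}.
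\end{equation}
With the Hardy-Littlewood-Sobolev inequality, this shows that every finite
energy solution satisfies
\begin{equation}\label{static}
\|\rho_t\|_{L^1\cap L^{5/3}}+\|\rho^0_t\|_{L^1\cap L^{5/3}}
+\|E(t)\|_{L^2\cap L^{15/4}}\lesssim1 .
\end{equation}
In particular $\int|E|f_t\,\dd z\le\|E(t)\|_{5/2}\|\rho_t\|_{5/3}\lesssim1$.

We measure densities at scale $r>0$ with the two kernels
\[
\phi_r(x):=r^{-3}\langle x/r\rangle^{-8}\ \le\
\tilde\phi_r(x):=r^{-3}\langle x/r\rangle^{-4}.
\]
Their integrals are finite and independent of $r$.

\begin{lemma}\label{ker}
\begin{enumerate}[(i)]
\item If $|y|\le r$, then $\phi_r(x+y)\asymp\phi_r(x)$ and
$\tilde\phi_r(x+y)\asymp\tilde\phi_r(x)$.
\item If $\ell\le r$, then
$\phi_\ell*\phi_r\lesssim\phi_r\lesssim\phi_r*\tilde\phi_\ell$.
\item If $u$ is real, $\hat u$ is supported in $\{|k|\le1/r\}$ and $\rho\ge0$,
then $\int u^2\rho\lesssim\int u^2\,(\phi_r*\rho)$.
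\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear, and it implies the second inequality in (ii). For the first
one, split $\int\phi_\ell(y)\phi_r(x-y)\,\dd y$ at $|y|=r\vee(|x|/2)$. In the
inner region $\phi_r(x-y)\lesssim\phi_r(x)$. In the outer region
$\phi_\ell(y)\le\ell^5|y|^{-8}\lesssim\phi_r(x)$. For (iii), write
$u=u*\eta_r$, where $\eta_r=r^{-3}\eta(\cdot/r)$ for a fixed Schwartz function
$\eta$. By the Cauchy-Schwarz inequality,
$u^2\lesssim u^2*|\eta_r|\lesssim u^2*\phi_r$.
\end{proof}

\subsection{An estimate for free transport}
Define
\begin{equation}\label{bar}
\bar\rho_t:=\tilde\phi_{t^{3/2}}*\rho_t^0,\qquad
e(R):=\int_{|v|>R}|v|^2f_0\,\dd z .
\end{equation}
By Lemma \ref{ker}(i), $\bar\rho_t$ is comparable to a constant on each ball of
radius $t^{3/2}$. Together with \eqref{static} and H\"older's inequality, this
gives
\begin{equation}\label{barinf}
t^{3/2}\|\bar\rho_t\|_\infty\lesssim\|\bar\rho_t\|_3,\qquad
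\|\bar\rho_t\|_\infty\lesssim t^{-27/10}.
\end{equation}
The next lemma rests on the $L^2$ velocity averaging computation of \cite{GLPS}.

\begin{lemma}\label{avg}
For all $R\ge1$ and $0<t_0\le T\wedge\frac12$,
\[
\int_{t_0}^T\|\bar\rho_t\|_3^2\,\dd t\lesssim e(R)\log(1/t_0)+R^4 .
\]
\end{lemma}
\begin{proof}
Let $\Lambda=t_0^{-3/2}$. Split $f_0$ into its restrictions to $\{|v|\le R\}$,
$\{R<|v|\le\Lambda\}$ and $\{|v|>R\vee\Lambda\}$, and let $\sigma^1_t$,
$\sigma^2_t$, $\sigma^3_t$ be the corresponding parts of $\rho_t^0$. Since
$\sigma^1_t\lesssim R^3$ and $\|\sigma_t^1\|_1\le M$, we have
$\|\sigma_t^1\|_3\lesssim R^2$. For $t\ge t_0$,
\[
\|\tilde\phi_{t^{3/2}}*\sigma_t^3\|_3\le\|\tilde\phi_{t^{3/2}}\|_3\|\sigma^3_t\|_1
\lesssim t^{-3}\Lambda^{-2}\le1 .
\]

Let $g=f_0\one_{\{R<|v|\le\Lambda\}}$, and let $\hat g(k,v)$ be its Fourier
transform in $x$. Then
$\hat\sigma^2_t(k)=\int\ee^{-\mathrm itk\cdot v}\hat g(k,v)\,\dd v$. For
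$k\neq0$ write $v=\lambda k/|k|+v'$ with $v'\perp k$. On each plane
$\{\lambda=\text{const}\}$,
\[
\int\one_{\{1<|v|\le\Lambda\}}|v|^{-2}\,\dd v'\le2\pi\log\Lambda .
\]
By Plancherel's identity in $t$ and the Cauchy-Schwarz inequality in $v'$,
\[
|k|\int_\R|\hat\sigma_t^2(k)|^2\dd t
=2\pi\int_\R\Big|\int\hat g(k,v)\,\dd v'\Big|^2\dd\lambda
\lesssim\log\Lambda\int|v|^2|\hat g(k,v)|^2\dd v .
\]
Integrating in $k$, and using $\dot H^{1/2}(\R^3)\subset L^3(\R^3)$ and
$g\le M$, we obtain
\[
\int_\R\|\sigma_t^2\|_3^2\,\dd t\lesssim\log\Lambda\int|v|^2g^2\,\dd z
\lesssim e(R)\log(1/t_0).
\]
Convolution with $\tilde\phi_{t^{3/2}}$ is bounded on $L^3$, so the three
estimates add up to the claim.
\end{proof}

\section{Weak solutions of linear kinetic equations}

\subsection{Chain rule}
The following facts are standard (cf. \cite{De} and \cite[Section 3.1]{Zh}).

\begin{lemma}\label{chain}
Let $J=[t_0,t_1]$.
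\begin{enumerate}[(i)]
\item Let $u=(u_1,u_2)$ be bounded on $J\times\R^6$, with $\cT u_i=\Div_vG_i$
and $\nabla_vu_i,G_i\in L^2_{\rm loc}$. Then $u_i\in C(J;L^2_{\rm loc})$, and for
$F\in C^2(\R^2)$,
\[
\cT F(u)=\sum_{i=1,2}\Big(\Div_v\big(\partial_iF(u)G_i\big)
-G_i\cdot\nabla_v\big(\partial_iF(u)\big)\Big).
\]
\item Let $0\le u\in C(J;L^1_{\rm loc})$ satisfy
$\cT u\le\Div_vG+\nabla_v^2:A+g$ in the sense of distributions, where
$u,G,A\in L^1(J\times\R^6)$ and $0\le g\in L^1_{\rm loc}$. Then
$\int u(t_1)\le\int u(t_0)+\int_J\int g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Mollify at scale $\eps$ in $x$ and at scale $\eps^2$ in $v$. Then
$\cT u_i^\eps=\Div_vG_i^\eps+c_i^\eps$, where the commutator satisfies
$|c_i^\eps|\lesssim\eps\|u_i\|_\infty$. Thus $u_i^\eps$ is smooth in $z$ and
absolutely continuous in $t$, and the classical chain rule applies to it.
Moreover $(u_i^\eps,\nabla_vu_i^\eps,G_i^\eps)\to(u_i,\nabla_vu_i,G_i)$ in
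$L^2_{\rm loc}$. Applying the chain rule to $(u_i^\eps-u_i^{\eps'})^2$ and
integrating against a cutoff, we see that $(u_i^\eps)$ is a Cauchy family in
$C(J;L^2_{\rm loc})$. Applying it to $F(u^\eps)$ and letting $\eps\to0$, we get
the formula.

(ii) Test against $\chi_n(z)=\chi(x/n^2)\chi(v/n)$, where $\chi$ is a standard
cutoff, and note that
$|v\cdot\nabla_x\chi_n|+|\nabla_v\chi_n|+|\nabla_v^2\chi_n|\lesssim1/n$.
\end{proof}

Part (i) applies to a finite energy solution, with $G=a\nabla_vf-Ef$. We always
use the representative in $C([0,T];L^2_{\rm loc})$. Its value at $t=0$ is $f_0$,
and the bound $M$ holds at every time.

More generally, let $u\ge0$ be bounded, with $\nabla_vu\in L^2_{\rm loc}$, and
suppose that
\begin{equation}\label{lin}
\cT u+\Div_v(bu)=\Div_v(a\nabla_vu),\qquad b=b(t,x)\in L^2_{\rm loc}.
\end{equation}
By \eqref{two} and the same cutoffs,
\begin{equation}\label{test}
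\frac{\dd}{\dd t}\int u\Phi\,\dd z
=\int u\big(\cT\Phi+b\cdot\nabla_v\Phi+a:\nabla_v^2\Phi\big)\dd z
\end{equation}
for every smooth $\Phi$ such that
$(1+|b|)u\,(|\Phi|+|\cT\Phi|+|\nabla_v\Phi|+|\nabla^2_v\Phi|)$ is integrable in
$(t,z)$.

\begin{lemma}\label{auto}
If $a$ does not depend on $x$, then conditions (i) and (ii) of Definition
\ref{def} imply (iii).
\end{lemma}
\begin{proof}
For $\chi\in C_c^\infty(\R^3)$, the function $g=\chi(v)f\in L^\infty_tL^2_z$
solves
\[
\cT g-\Div_v(a\nabla_vg)=-\Div_v(\chi Ef+2fa\nabla\chi)
+(E\cdot\nabla\chi+a:\nabla^2\chi)f .
\]
Both expressions $\chi Ef+2fa\nabla\chi$ and $(E\cdot\nabla\chi+a:\nabla^2\chi)f$
belong to $L^2$, by \eqref{static}. The mollification used above commutes with
$a$, and its commutator with $\cT$ applied to $g$ is $O(\eps)$ in $L^2$. The
energy estimate therefore gives $\nabla_vg\in L^2$. Now Lemma \ref{chain}(i)
yields
\[
\cT f^2=\nabla_v^2:(af^2)-\Div_v(Ef^2)-2a\nabla_vf\cdot\nabla_vf .
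\]
Since $(1+|E|)f^2$ is integrable, testing against $\chi_n$ gives
$2\kappa_0\|\nabla_vf\|_2^2\le\|f_0\|_2^2$.
\end{proof}

\subsection{Upper bounds via De Giorgi's estimate}
We use the following known result. Let $Q=(-1,0]\times B_1\times B_1$, and let
$u\ge0$ be a bounded solution of \eqref{lin} in $Q$, with
$\nabla_vu\in L^2(Q)$ and $|b|\le1$. Then $u$ is locally H\"older continuous in
$Q$, and
\begin{equation}\label{DG}
u(0,0,0)\le C(\kappa_0,\kappa_1)\int_Qu .
\end{equation}
The H\"older continuity, and the bound with the $L^2$ norm on the right, are
proved in \cite{GIMV} (see also \cite{PP}). For the passage to the $L^1$ norm,
see Theorem 2.10 and the proof of Theorem 4.3 in \cite{Zh}.

The next lemma is a weak form of the Aronson-type bounds in \cite{LaP,AIN}. Let
\[
\omega(\xi,\eta):=(1+|\xi|^2+|\eta|^2)^{-11/2},\qquad(\xi,\eta)\in\R^6 .
\]

\begin{lemma}\label{aronson}
Let $u\ge0$ be a bounded solution of \eqref{lin} on $[t-h,t]\times\R^6$, with
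$\nabla_vu\in L^2_{\rm loc}$ and $h^{1/2}\|b\|_\infty\le1$. Then
\[
u(t,x,v)\lesssim\int_{\R^6}u\big(t-h,\,x-hv+h^{3/2}\xi,\,v+h^{1/2}\eta\big)\,
\omega(\xi,\eta)\,\dd\xi\,\dd\eta .
\]
\end{lemma}
\begin{proof}
The function
$\tilde u(\tau,\xi,\eta)=u(t+h\tau,\,x+h\tau v+h^{3/2}\xi,\,v+h^{1/2}\eta)$
solves an equation of the form \eqref{lin} for $\tau\in[-1,0]$. The ellipticity
constants are unchanged, and the force is bounded by $1$. Since
$|\eta\cdot\nabla_\xi\omega|+|\nabla_\eta\omega|+|\nabla_\eta^2\omega|
\lesssim\omega$, identity \eqref{test} and Gronwall's inequality give
$\int\tilde u(\tau)\omega\lesssim\int\tilde u(-1)\omega$ for all
$\tau\in[-1,0]$. By \eqref{DG},
$\tilde u(0,0,0)\lesssim\int\tilde u(-1)\omega$.
\end{proof}

\begin{lemma}\label{back}
Let $t_1>0$ and $0\le\psi\in C_c^\infty(\R^6)$. The backward problem
\[
\cT\Psi+\Div_v(a\nabla_v\Psi)=0\ \text{ on }[0,t_1]\times\R^6,\qquad
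\Psi(t_1)=\psi,
\]
has a solution with $0\le\Psi\le\|\psi\|_\infty$,
$\|\Psi(\tau)\|_1\le\|\psi\|_1$ and $\nabla_v\Psi\in L^2$. For
$h=t_1-\tau>0$ it satisfies
\begin{equation}\label{backbound}
\Psi(\tau,y,v)\lesssim\int_{\R^6}\psi\big(y+hv+h^{3/2}\xi,\,v+h^{1/2}\eta\big)\,
\omega(\xi,\eta)\,\dd\xi\,\dd\eta .
\end{equation}
\end{lemma}
\begin{proof}
For smooth $a$, the first three bounds follow from the maximum principle,
conservation of mass and the energy identity. They are uniform under
mollification of $a$, so a weak limit gives $\Psi$. For \eqref{backbound}, apply
Lemma \ref{aronson} with $b=0$ to $\Psi(-\tau,y,-v)$.
\end{proof}

\subsection{The Hellinger distance}
The following inequality is an analytic form of the Girsanov estimates used for
McKean-Vlasov equations in \cite{La} and \cite[Section 7]{Zh}.

\begin{lemma}\label{hell}
Let $f_1,f_2$ be finite energy solutions of \eqref{red}, with fields $E_i$ and
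densities $\rho_i$, and let $\cH(t)=\cH(f_1(t),f_2(t))$. For $0\le s\le t\le T$,
\[
\cH(t)\le\cH(s)+\frac1{16\kappa_0}\int_s^t\!\!\int|E_1-E_2|^2(\rho_1+\rho_2)\,
\dd x\,\dd\tau .
\]
\end{lemma}
\begin{proof}
For $\delta>0$ put $u_i=\sqrt{f_i+\delta}$, $w=u_1u_2$ and
$\zeta=\nabla_v\log(u_1/u_2)$. Since $E_i$ does not depend on $v$, we have
$\cT f_i=\Div_vG_i$ with $G_i=u_i^2(2a\nabla_v\log u_i-E_i)$. By Lemma
\ref{chain}(i),
\[
\cT w=\Div_v\big(a\nabla_vw-\tfrac12(E_1+E_2)w\big)
+w\big(a\zeta\cdot\zeta-\tfrac12(E_1-E_2)\cdot\zeta\big).
\]
The last term is at least $-w|E_1-E_2|^2/(16\kappa_0)$. Write
$\Div_v(a\nabla_vw)=\nabla_v^2:(aw)$ and let $\delta\to0$. Then
$h=f_1+f_2-2\sqrt{f_1f_2}$ satisfies
\[
\cT h\le\nabla_v^2:(ah)-\Div_v\big(E_1f_1+E_2f_2-(E_1+E_2)\sqrt{f_1f_2}\big)
+\frac{|E_1-E_2|^2}{8\kappa_0}\sqrt{f_1f_2}.
\]
The flux is integrable by \eqref{static}. Apply Lemma \ref{chain}(ii) and use
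$2\sqrt{f_1f_2}\le f_1+f_2$.
\end{proof}

\section{Local bounds for the mass density}

In this section $f$ is an arbitrary finite energy solution of \eqref{red} on
$[0,T]$.

\subsection{An estimate of Krylov's type}
Particles that reach a given point with different velocities come from different
places, so on average they feel only a weak force. The following inequality
expresses this. The idea is due to Lions and Perthame \cite{LP}, and was used for
VPFP by Bouchut \cite{Bo93,Bo95}.

\begin{lemma}\label{ray}
Let $s,\ell>0$, $x\in\R^3$ and
$0\le g(y,v)\lesssim\tilde\phi_\ell(y+sv-x)$. For $q\in\{1,2\}$ and
$\tau\in[0,T]$,
\[
\int|E(\tau,y)|^qf_\tau\,g\,\dd y\,\dd v\lesssim
s^{-4q/5}\Big(\int f_\tau\,g\Big)^{1-4q/15}.
\]
\end{lemma}
\begin{proof}
We have $\int g(y,v)\,\dd v\lesssim s^{-3}$ for every $y$. Since $f\le M$,
estimate \eqref{static} gives $\int|E|^{15/4}f_\tau g\lesssim s^{-3}$. Apply
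H\"older's inequality for the measure $f_\tau g\,\dd y\,\dd v$.
\end{proof}

Recall the definition \eqref{bar} of $\bar\rho_t$.

\begin{theorem}\label{krylov}
For every $t\in(0,T]$, the following bounds hold pointwise in $\R^3$:
\begin{align}
\phi_r*\rho_t&\lesssim\phi_r*\bar\rho_t+(t^{6/5}/r)^{15/4},
&&r\ge t^{3/2},\label{large}\\
\phi_r*\rho_t&\lesssim\bar\rho_t+r^{-4/5},&&0<r\le t^{3/2}.\label{small}
\end{align}
\end{theorem}
\begin{proof}
Fix $t$, $x$ and $r$. For $\tau\in[0,t]$ we write $s=t-\tau$, and we put
$s_0=t\wedge r^{2/3}$. The proof has four steps.

\step{1} We first treat the times with $s\le s_0$, using the nondivergence form.
Let
\[
\Phi(\tau,y,v):=\phi_r(y+sv-x),\qquad I(\tau):=\int f_\tau\,\Phi(\tau).
\]
Then $I(t)=\phi_r*\rho_t(x)$, $I(0)=\phi_r*\rho_t^0(x)$, and $I\le Mr^{-3}$.
Moreover,
\[
\cT\Phi=0,\qquad|\nabla_v\Phi|\lesssim\frac sr\,\Phi,\qquad
|\nabla_v^2\Phi|\lesssim\frac{s^2}{r^2}\,\Phi .
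\]
By \eqref{test} and Lemma \ref{ray} with $q=1$,
\[
I'(\tau)\lesssim\frac{s^2}{r^2}\,I(\tau)+\frac{s^{1/5}}r\,I(\tau)^{11/15}.
\]
Let $I^*$ be the supremum of $I$ on $[t-s_0,t]$. Since
$\int_0^{s_0}s^2r^{-2}\dd s\le1$, Gronwall's inequality gives
$I^*\lesssim I(t-s_0)+r^{-1}s_0^{6/5}(I^*)^{11/15}$. By Young's inequality,
\begin{equation}\label{layer}
\phi_r*\rho_t(x)\le I^*\lesssim I(t-s_0)+\big(s_0^{6/5}/r\big)^{15/4}.
\end{equation}
If $r\ge t^{3/2}$, then $s_0=t$, and \eqref{large} follows from Lemma
\ref{ker}(ii). If $r=t^{3/2}$, then \eqref{small} also follows, because
$\phi_r\le\tilde\phi_r$ and the last term in \eqref{layer} equals $r^{-3/4}$.
From now on let $r<t^{3/2}$. Then $s_0=r^{2/3}<t$, the last term in
\eqref{layer} is again $r^{-3/4}$, and it remains to bound $I(t-s_0)$.

\step{2} We construct a test function for $s\ge s_0$. Take
$\psi\in C_c^\infty(\R^6)$ with $0\le\psi\le\Phi(t-s_0)$, and let $\Psi$ be
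given by Lemma \ref{back} with $t_1=t-s_0$. No constant below depends on $\psi$.
By \eqref{backbound} with $h=s-s_0$,
\[
\Psi(\tau,y,v)\lesssim\int\phi_r\big(y+sv-x+h^{3/2}\xi+s_0h^{1/2}\eta\big)\,
\omega(\xi,\eta)\,\dd\xi\,\dd\eta .
\]
The weight $\omega$ is invariant under rotations of $\R^6$, and
$\int\omega\,\dd\eta=c\langle\xi\rangle^{-8}$. Hence the right side equals
$c\,(\phi_r*\phi_\ell)(y+sv-x)$, where $\ell^2=h^3+s_0^2h$. Since
$r\vee\ell\asymp s^{3/2}$, Lemma \ref{ker}(ii) gives
\begin{equation}\label{Psi}
\Psi(\tau,y,v)\lesssim\phi_{s^{3/2}}(y+sv-x),\qquad s_0\le s\le t .
\end{equation}
Now put
\[
L:=\log\big(\ee\,t^{3/2}/r\big)\ge1,\qquad\eps:=\frac1{2L},\qquad
\Theta:=r^{-3\eps}\Psi^{1-\eps}.
\]
As $\Psi\le r^{-3}$, we have $\Psi\le\Theta\le r^{-3}$. As $\eps\le\frac12$ and
$\Psi(\tau)$ is bounded in $L^1\cap L^\infty$, we have
$\Theta\in L^\infty_\tau L^2_z$. The choice of $\eps$ gives
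$(s^{3/2}/r)^{3\eps}\le\ee^{3/2}$ and $8(1-\eps)\ge4$. Therefore \eqref{Psi}
implies
\begin{equation}\label{Theta}
\Theta(\tau,y,v)\lesssim\tilde\phi_{s^{3/2}}(y+sv-x),\qquad s_0\le s\le t .
\end{equation}

\step{3} We now use the divergence form. For $\delta>0$ let
$F(p)=r^{-3\eps}(p+\delta)^{1-\eps}$ for $p\ge0$. By Lemma \ref{chain}(i) and
the symmetry of $a$,
\begin{align*}
\cT\big(fF(\Psi)\big)&=\Div_v\big(F(\Psi)(a\nabla_vf-Ef)-fa\nabla_vF(\Psi)\big)\\
&\quad+fF'(\Psi)\,E\cdot\nabla_v\Psi+fF''(\Psi)\,a\nabla_v\Psi\cdot\nabla_v\Psi .
\end{align*}
Since $F''<0$ and $(F')^2/|F''|=\frac{1-\eps}\eps F\le2LF$, the second line is
at most $\frac L{2\kappa_0}|E|^2fF(\Psi)$. Thus the concavity of $F$ absorbs
$\nabla_v\Psi$, for which we have no pointwise bound. In the first line we write
\[
fa\nabla_vF(\Psi)=a\nabla_v\big(fF(\Psi)\big)-F(\Psi)\,a\nabla_vf,
\]
and use \eqref{two}. Letting $\delta\to0$, we find
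\[
\cT(f\Theta)\le\Div_v\big(2\Theta\,a\nabla_vf-Ef\Theta\big)
-\nabla_v^2:(af\Theta)+\frac L{2\kappa_0}|E|^2f\Theta .
\]
The terms under the derivatives are integrable, because $\Theta\in L^2\cap
L^\infty$, $\nabla_vf\in L^2$ and $(1+|E|)f\in L^1$. Let
$S(\tau)=\int f_\tau\Theta(\tau)$, and let $S^*\le Mr^{-3}$ be its supremum on
$[0,t-s_0]$. By Lemma \ref{chain}(ii), \eqref{Theta} and Lemma \ref{ray} with
$q=2$,
\[
S^*\le S(0)+CL\,(S^*)^{7/15}\int_{s_0}^ts^{-8/5}\,\dd s
\le S(0)+CL\,r^{-2/5}(S^*)^{7/15}.
\]
By Young's inequality,
\begin{equation}\label{Sstar}
S^*\lesssim S(0)+L^{15/8}r^{-3/4}.
\end{equation}

\step{4} By \eqref{Theta} with $s=t$,
\[
S(0)\lesssim\int f_0(y,v)\,\tilde\phi_{t^{3/2}}(y+tv-x)\,\dd y\,\dd v
=\bar\rho_t(x).
\]
Also $\int f_{t-s_0}\psi\le S(t-s_0)\le S^*$. Let $\psi$ increase to
$\Phi(t-s_0)$. Then \eqref{Sstar} gives
\begin{equation*}
I(t-s_0)\lesssim\bar\rho_t(x)+L^{15/8}r^{-3/4}\lesssim\bar\rho_t(x)+r^{-4/5},
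\end{equation*}
where we used $r\le t^{3/2}\le T^{3/2}$. Inserting this in \eqref{layer} proves
\eqref{small}.
\end{proof}

\begin{corollary}\label{reg}
Every finite energy solution has the properties in Theorem \ref{main}(i).
\end{corollary}
\begin{proof}
Let $\ell=t^{3/2}$ and $r_j=2^{-j}\ell$. We have
\[
|x|^{-2}\one_{\{|x|\le\ell\}}\lesssim\sum_{j\ge0}r_j\phi_{r_j}(x),\qquad
\big\||x|^{-2}\one_{\{|x|>\ell\}}\big\|_{5/2}\lesssim\ell^{-4/5}.
\]
By \eqref{small}, \eqref{barinf} and \eqref{static},
\[
\|E(t)\|_\infty\lesssim\sum_{j\ge0}r_j\big(t^{-27/10}+r_j^{-4/5}\big)+\ell^{-4/5}
\lesssim t^{-6/5}.
\]
Hence Lemma \ref{aronson} applies to $f$ on $[t-h,t]$ with $h=ct^{12/5}$, for a
small constant $c$. Integrating its conclusion in $v$, we get
\[
\rho_t(x)\lesssim\int f_{t-h}(y,w)\int h^{-6}
\Big\langle\frac{w-v}{h^{1/2}}\Big\rangle^{-11}\dd v\,\dd y\,\dd w
\lesssim h^{-9/2}.
\]
Since $E$ is bounded away from $t=0$, the H\"older continuity follows from the
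result quoted before \eqref{DG}.
\end{proof}

\subsection{The trace inequality}
Theorem \ref{krylov} controls averages of $\rho_t$ on balls. As in the
Fefferman-Phong inequality \cite{Fe}, this is enough to bound $\rho_t$ as a
quadratic form. Put
\[
N(t):=\|\bar\rho_t\|_3+t^{-1/5}.
\]

\begin{theorem}\label{trace}
For every $t\in(0,T]$ and $u\in\dot H^{1/2}(\R^3)$,
\begin{equation}\label{tr}
\int u^2\rho_t\,\dd x\lesssim N(t)\,\|u\|^2_{\dot H^{1/2}}.
\end{equation}
\end{theorem}
\begin{proof}
For $t>1$, Corollary \ref{reg} gives $\|\rho_t\|_3\lesssim1$, and \eqref{tr}
follows from Sobolev's inequality. Let $t\le1$, $\ell=t^{3/2}$ and
$r_j=2^{-j}\ell$. By density and Fatou's lemma we may assume that $\hat u$ has
compact support. We normalize $\|u\|_{\dot H^{1/2}}=1$ and write
\[
u=u^{\rm lo}+u^{\rm mid}+\sum_{j\ge1}u_j,
\]
where the pieces are the Fourier projections of $u$ on $\{|k|\le1/t\}$, on
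$\{1/t<|k|\le1/\ell\}$ and on $\{1/r_{j-1}<|k|\le1/r_j\}$. Each piece has
$\dot H^{1/2}$ norm at most $1$, and hence bounded $L^3$ norm. We apply Lemma
\ref{ker}(iii) to each of them.

\begin{enumerate}[$\bullet$]
\item By \eqref{large} with $r=t$, we have
$\phi_t*\rho_t\le C\phi_t*\bar\rho_t+C$. Thus
\[
\phi_t*\rho_t\le2C\,\phi_t*\bar\rho_t+\min(\phi_t*\rho_t,2C).
\]
The last term is bounded in $L^1\cap L^\infty$. Therefore
\[
\int(u^{\rm lo})^2\rho_t\lesssim\|\phi_t*\rho_t\|_3\,\|u^{\rm lo}\|_3^2
\lesssim\|\bar\rho_t\|_3+1 .
\]
\item We have $\|u^{\rm mid}\|_2^2\lesssim t$. By \eqref{small} with $r=\ell$,
\[
\int(u^{\rm mid})^2\rho_t\lesssim\|\bar\rho_t\|_3\|u^{\rm mid}\|_3^2
+t^{-6/5}\|u^{\rm mid}\|_2^2\lesssim N(t).
\]
\item We have $\|u_j\|_2^2\lesssim r_j$. By \eqref{small} and \eqref{barinf},
\[
\int u_j^2\rho_t\lesssim r_j\big(\|\bar\rho_t\|_\infty+r_j^{-4/5}\big)
\lesssim2^{-j}\|\bar\rho_t\|_3+2^{-j/5}.
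\]
\end{enumerate}
The triangle inequality in $L^2(\rho_t\,\dd x)$ gives \eqref{tr}.
\end{proof}

\section{Well-posedness of the VPFP system}

\subsection{Uniqueness and stability}
Let $f_1,f_2$ be finite energy solutions of \eqref{red} with a common bound $M$
and possibly different initial values. Let $N=N_1+N_2$ and $e=e_1+e_2$ be the
sums of the corresponding functions, and put $\rho=\rho_1+\rho_2$. Then
\eqref{tr} holds for $\rho$. By Lemma \ref{avg}, for $R\ge1$ and
$0<t_0\le T\wedge\frac12$,
\begin{equation}\label{Nint}
\int_{t_0}^TN(t)^2\,\dd t\lesssim e(R)\log(1/t_0)+R^4 .
\end{equation}

\begin{proof}[Proof of uniqueness and of \eqref{stab}]
We use the notation of Lemma \ref{hell} and proceed in three steps.

\step{1} Since $|\hat K(k)|=c/|k|$, inequality \eqref{tr} gives
\begin{equation}\label{dE}
\int|E_1-E_2|^2\rho\,\dd x\lesssim N\,\|E_1-E_2\|_{\dot H^{1/2}}^2
\lesssim N\,\|\rho_1-\rho_2\|_{\dot H^{-1/2}}^2 .
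\end{equation}
We bound the last norm in two ways. First,
$L^{3/2}\subset\dot H^{-1/2}$ and \eqref{static} give
\begin{equation}\label{crude}
\|\rho_1-\rho_2\|_{\dot H^{-1/2}}^2\lesssim1 .
\end{equation}
Second, for $u\in\dot H^{1/2}$, the Cauchy-Schwarz inequality and \eqref{tr}
give
\[
\Big|\int u\,(\rho_1-\rho_2)\,\dd x\Big|^2
\le\cH\int u^2\big(\sqrt{f_1}+\sqrt{f_2}\big)^2\dd z
\lesssim N\,\cH\,\|u\|_{\dot H^{1/2}}^2 .
\]
Hence
\begin{equation}\label{fine}
\|\rho_1-\rho_2\|_{\dot H^{-1/2}}^2\lesssim N\,\cH .
\end{equation}

\step{2} Let $t_0\le T\wedge\frac12$. For $t\le t_0$, estimate \eqref{Nint} with
$R=1$ and the Cauchy-Schwarz inequality give
\[
\int_{t/2}^tN\,\dd\tau\lesssim\big(t\log(2/t)\big)^{1/2}\lesssim t^{1/3}.
\]
Summing over dyadic intervals, we get $\int_0^{t_0}N\lesssim t_0^{1/3}$. By Lemma
\ref{hell}, \eqref{dE} and \eqref{crude},
\begin{equation}\label{start}
\sup_{t\le t_0}\cH(t)\le\cH(0)+Ct_0^{1/3}.
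\end{equation}

\step{3} By Lemma \ref{hell}, \eqref{dE} and \eqref{fine},
\[
\cH(t)\le\cH(t_0)+C\int_{t_0}^tN(\tau)^2\,\cH(\tau)\,\dd\tau,\qquad
t\in[t_0,T].
\]
Gronwall's inequality, \eqref{Nint} and \eqref{start} yield
\[
\sup_{t\le T}\cH(t)\le\big(\cH(0)+Ct_0^{1/3}\big)\,\ee^{C_*R^4}\,t_0^{-C_*e(R)},
\]
where $C_*$ does not depend on $R$ or $t_0$. Given $\eps\in(0,1)$, choose $R$
with $C_*e(R)\le\eps/3$. This is possible because the initial energies are
finite. Then
\[
\sup_{t\le T}\cH(t)\le C_\eps\big(\cH(0)+t_0^{1/3}\big)\,t_0^{-\eps/3}.
\]
If $\cH(0)=0$, we let $t_0\to0$ and obtain $f_1=f_2$. Otherwise we take
$t_0=\cH(0)^3\wedge T\wedge\frac12$. Since $\cH(0)\le2M$, this gives
\eqref{stab}, with a constant that depends on the solutions only through $M$
and $R$.
\end{proof}

\subsection{Existence}
We return to \eqref{VPFP}. The argument is the classical one \cite{Vi,CS95}. We
include it because $a$ is only measurable.

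\begin{proof}[End of the proof of Theorem \ref{main}]
Write $K=-\nabla U$ with $U=\pm1/(4\pi|x|)$. Let $a_n$ and $U_n$ be
mollifications of $a$ and $U$ by even kernels. Choose
$0\le f_0^n\in C_c^\infty$ with $\|f_0^n\|_\infty\le\|f_0\|_\infty$ and
$(1+|v|^2)(f_0^n-f_0)\to0$ in $L^1$. The regularized system has smooth Lipschitz
coefficients. It therefore has a global solution $f^n$ (see \cite{Sz}), which is
smooth and rapidly decaying in $z$. The mass of $f^n$ is conserved. By the
maximum principle and \eqref{two},
\[
\|f_t^n\|_\infty\le\ee^{3\beta t}\|f_0\|_\infty,\qquad
2\kappa_0\int_0^T\|\nabla_vf^n_t\|_2^2\,\dd t\le\ee^{3\beta T}\|f_0^n\|_2^2 .
\]
With $k_n(t)=\int|v|^2f_t^n$, the energy balance reads
\[
\frac{\dd}{\dd t}\Big(k_n+\int(U_n*\rho^n)\rho^n\Big)
=2\int(\operatorname{tr}a_n-\beta|v|^2)f^n\le6\kappa_1\|f_0^n\|_1 .
\]
By the Hardy-Littlewood-Sobolev inequality, interpolation and \eqref{interp},
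\[
\Big|\int(U_n*\rho^n)\rho^n\Big|\le C\|\rho^n\|_{6/5}^2
\le C\|\rho^n\|_1^{7/6}\|\rho^n\|_{5/3}^{5/6}\le Ck_n^{1/2}.
\]
So $k_n$ is bounded on $[0,T]$ for either sign. Consequently Definition
\ref{def}(i) holds for $f^n$, with a constant $M$ that depends only on $T$,
$\beta$, $\kappa_1$ and the norms in {\bf (H$_2$)}.

Along a subsequence, $f^n\to f$ weakly-$*$ in $L^\infty$ and
$\nabla_vf^n\to\nabla_vf$ weakly in $L^2$. We have
$\partial_t\rho^n=-\Div_x\int vf^n\dd v$, and the flux is bounded in
$L^\infty_tL^1_x$. Hence we may assume that $\rho_t^n\to\rho_t$ weakly in
$L^{6/5}\cap L^{5/3}$ for every $t$. The bound on $k_n$ shows that
$\rho=\int f\,\dd v$. The fields $E^n(t)$ are bounded in $L^2$, and their
gradients are bounded in $L^{5/3}$. By Rellich's theorem and dominated
convergence in $t$, $E^n\to K*\rho$ in $L^2_{\rm loc}$. Finally, $a_n\to a$
boundedly and almost everywhere. We can thus pass to the limit in Definition
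\ref{def}(ii), and $f$ is a finite energy solution.

Uniqueness and \eqref{stab} were proved in Subsection 5.1, and part (i) is
Corollary \ref{reg}. The uniformity of $C_\eps$ follows from the bound on $M$
just obtained.
\end{proof}

\section{Strong solutions of the McKean-Vlasov SDE}

\begin{proof}[Proof of Theorem \ref{sde}]
Fix $T>0$, and let $f$ and $E$ be given by Theorem \ref{main}.

\step{1} The curve $t\mapsto f_t\,\dd z$ is a weakly continuous family of
probability measures. It solves the linear Fokker-Planck equation with drift
$(v,E-\beta v)$, and $\int_0^T\!\int(|v|+|E|)f<\infty$. By the superposition
principle \cite[Theorem 2.5]{Tr}, a solution of a Fokker-Planck equation whose
coefficients are integrable against it is the family of time marginals of a
solution of the corresponding martingale problem. This gives an admissible weak
solution of \eqref{SDE}.

Conversely, consider any admissible solution. By It\^o's formula and Lemma
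\ref{auto}, its densities form a finite energy solution of \eqref{VPFP}. By
Theorem \ref{main} they coincide with $f$, so its field is $E$.

\step{2} Let $Z$ and $Z'$ be admissible solutions with the same $Z_0$ and $W$.
We use the maximal function argument of DiPerna-Lions theory (cf. \cite{CJ}). Let
$g_t$ be the Hardy-Littlewood maximal function of $|\nabla E(t,\cdot)|$. By
\eqref{static} and the Calder\'on-Zygmund inequality,
$\sup_{t\le T}\|g_t\|_{5/3}<\infty$. For $x,x'$ outside a null set,
\[
|E(t,x)-E(t,x')|\le C\big(g_t(x)+g_t(x')\big)|x-x'| .
\]
The difference $D=Z-Z'$ is absolutely continuous, and $X_t$ and $X_t'$ have
densities. Hence, almost surely and for almost every $t$,
\[
\frac{\dd}{\dd t}|D_t|\le C\big(1+g_t(X_t)+g_t(X_t')\big)|D_t| .
\]
For each $R$, the function $\int_{|v|\le R}f_t\,\dd v$ is bounded in
$L^1\cap L^\infty$, uniformly in $t\le T$. Therefore
\[
\mathbf E\int_0^Tg_t(X_t)\one_{\{|V_t|\le R\}}\,\dd t<\infty .
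\]
The paths of $V$ are continuous, so $\int_0^Tg_t(X_t)\,\dd t<\infty$ almost
surely. The same holds for $X'$. Gronwall's inequality gives $D=0$.

\step{3} The Yamada-Watanabe argument places two weak solutions on one space,
with a common $(Z_0,W)$, without changing their laws. It thus stays within the
admissible class. Together with Steps 1 and 2, it gives strong existence and
uniqueness in law on $[0,T]$. Since $T$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
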